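\documentclass{lmcs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,stmaryrd}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Lin}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\defeq}{\triangleq}
\newcommand{\CC}{\mathbf{CC}}
\newcommand{\QC}{\mathbf{QC}}
\newcommand{\cmix}{\mathrm{cost}_{\mathrm{mix}}}
\newcommand{\cpure}{\mathrm{cost}_{\mathrm{pure}}}
\newcommand{\crev}{\mathrm{cost}_{\mathrm{rev}}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\skp}{\mathsf{skip}}
\newcommand{\late}{\mathsf{late}}
\newcommand{\secref}[1]{\S\ref{#1}}

\begin{document}

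\title[Which higher-order quantum operations compile to circuits]{Classical control, quantum control and adjoints: which higher-order quantum operations compile to circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A higher-order quantum operation may choose the order of its arguments by
classical control or by quantum control, or it may follow no causal order at
all. We determine exactly which of these operations can be compiled to
ordinary circuits that call the arguments as black boxes, with a number of
calls independent of the size of their private data. The answer depends on what
a call is: (1) if the arguments are channels, then the operations that compile
are those with classical control; for every other operation, no finite circuit
is exact, even when each argument holds a single private qutrit; (2) if the
arguments are unitaries, then they are those with quantum control; (3) if the
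adjoints of these unitaries may be called too, then every operation compiles
exactly, including those that violate causal inequalities or have no unitary
extension, and the number of calls is independent of all dimensions. In the
first two cases there is a gap: an operation with $n$ arguments needs either at
most $n^2$ calls, or exponentially many in the number of private qubits, even
if a small constant error is allowed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A quantum program can branch in two ways. Under \emph{classical control} it
measures and then follows one branch. Under \emph{quantum control} it follows
several branches in superposition. Dave, Lemonnier, P\'echoux and
Zamdzhiev~\cite{dlpz} give a language with both. Its main calculus is
higher-order and classically controlled. Its pure subsystem is first-order: it
builds unitaries by pattern matching and by the operations $\oplus$, $\otimes$,
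$\circ$, $\mathrm{ctrl}$ and $(-)^*$. They leave higher-order pure computation
and compilation as open directions. These two meet in a question that does not
depend on any choice of syntax: \emph{which higher-order quantum operations can
be compiled to first-order ones?}

Consider the quantum switch~\cite{cdpv}, which composes its two arguments in an
order chosen by a qubit. On unitaries $u$ and $v$, it is the expression
\[
  (v\circ u)\oplus(u\circ v),
\]
so it compiles at the price of mentioning each argument twice. The switch is
also well defined on channels, and there no comparable circuit exists.
Moreover, quantum theory admits higher-order operations that are not described
by any control of the order, whether classical or quantum~\cite{ocb,bw}. The
most general ones are called \emph{processes}. Writing $\CC$ and $\QC$ for the
circuits with classical and quantum control of causal order of Wechs, Dourdent,
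Abbott and Branciard~\cite{wdab}, we have three classes
\[
  \CC\ \subsetneq\ \QC\ \subsetneq\ \{\text{all processes}\}.
\]
A program also has three ways of using a subroutine. It can call it as a
channel, as the main calculus of~\cite{dlpz} does. It can call it as a unitary.
Finally, it can call both the unitary and its adjoint. We prove that these two
lists correspond exactly.

\subsection*{Our Contributions}

Let $W$ be a process with $n$ arguments. An argument may act on private data,
which $W$ passes from its input to its output, and we write $D$ for the
dimension of this data. A \emph{simulator} is a circuit that reproduces $W$ by
calling the arguments. It may depend on $D$ and may act on the private data.
Our results are the following.
\begin{enumerate}
\item \emph{Channels} (Theorem~\ref{thm:cc}). The process $W$ has an exact
simulator for $D=3$, with any finite number of calls, if and only if $W\in\CC$.
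If $W\notin\CC$, then simulation with a small constant error needs
$\Omega(\sqrt D)$ calls.
\item \emph{Unitaries} (Theorem~\ref{thm:qc}). The process $W$ has simulators
whose number of calls is bounded in $D$ if and only if $W\in\QC$. If
$W\notin\QC$, then simulation with a small constant error needs
$\Omega(\sqrt D)$ calls, even if the calls may be controlled.
\item \emph{Unitaries and adjoints} (Theorem~\ref{thm:rev}). Every process has
an exact simulator with at most $6n^23^n$ controlled calls. This simulator
touches the private data only through the calls.
\end{enumerate}
The constants in the first two items depend on $W$. The ``if'' directions of
these items hold with $n^2$ calls and are known~\cite{mb}. Our contributions
are the two converses and the third item.

The converses extract a process with the required control from an arbitrary
simulator. The difficulty is that a simulator may call an argument many times,
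and need not single out one call as the genuine one. In the exact case, we
perturb individual calls and show that the resulting amplitudes behave like
mutually exclusive events, each of them decided before its call is made. In the
approximate cases, we put a token into the private data that can be used only
once. The third item rests on a signed identity between a process and processes
with fewer arguments. Adjoints allow a circuit to realize the negative terms.

For the language of~\cite{dlpz}, it follows that the adjoint determines the
higher-order expressiveness of the pure subsystem. Without it, one obtains
exactly $\QC$. With it, every process is a macro (Corollary~\ref{cor:language}).
Throughout, the arguments are first-order, and we count calls rather than gates.

\subsection*{Related Work}

We start with lower bounds, which have concentrated on the switch. Chiribella,
D'Ariano, Perinotti and Valiron~\cite{cdpv} exclude simulators with one call to
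each argument. Kristj\'ansson et al.~\cite{kristjansson} and Bavaresco et
al.~\cite{bavaresco} prove an exponential lower bound when one of the two
channels is called once. Goldin~\cite{goldin}, Cheng~\cite{cheng} and
Li~\cite{li} have recently treated simulators that call both channels many
times. Our results apply to every process and to any number of arguments. They
use private data, and they do not improve the bounds for the switch itself.

On the positive side, Mothe and Bavaresco~\cite{mb} simulate $\CC$ on channels
and $\QC$ on unitaries with quadratic overhead, also in the presence of private
data. Abbott, Mhalla and Pocreau~\cite{amp} show that no overhead is needed for
$\QC$ when all arguments are the same unitary. Ara\'ujo, Gu\'erin and
Baumeler~\cite{agb} simulate one family of unitary processes that violate
causal inequalities. Figure~\ref{fig:comparison} summarizes the comparison, and
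\cite{review} surveys the area.

Several recent languages offer higher-order quantum
control~\cite{bpp,ht,granthi}. For instance, the language of Barsse, P\'echoux
and Perdrix~\cite{bpp} expresses a large subclass of $\QC$ and allows
measurements in the arguments. Our theorems show what access to the arguments a
compiler for such a language needs.

\begin{figure}[t]
\centering\small
\begin{tabular}{||l|c|c|c||}
\hline
\textbf{Calls to} & \textbf{Known simulators} & \textbf{Known obstruction} &
\textbf{This paper}\\
\hline\hline
channels & $\CC$ \cite{mb} & the switch & exactly $\CC$\\
\hline
unitaries & $\QC$ \cite{mb} & & exactly $\QC$\\
\hline
unitaries and adjoints & $\QC$, one further family \cite{agb} & & all processes\\
\hline
\end{tabular}
\caption{Processes that compile with a number of calls independent of $D$.}
\label{fig:comparison}
\end{figure}

We borrow several techniques. Unclonable tokens go back to
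Wiesner~\cite{wiesner}. We use the hybrid argument of~\cite{bbbv}, and the use
of random phases against algorithms without inverses appears in~\cite{tw}.
Lemma~\ref{lem:linear-part} is close in spirit to the analysis of controlled
calls by Purves and Short~\cite{ps}. The reuse of an auxiliary vector in
\secref{sec:adjoints} is the catalyst technique of Belovs, Jeffery and
Yolcu~\cite{bjy}, and we make it exact by oblivious amplitude
amplification~\cite{bccks}.

\section{Higher-Order Operations}
\label{sec:processes}

We define processes in \secref{sub:processes}, the two kinds of control in
\secref{sub:classes}, and simulators in \secref{sub:simulators}. In
\secref{sub:imitations} we prove a lemma shared by both approximate lower
bounds. Hilbert spaces are finite-dimensional unless stated otherwise, and each
has a distinguished unit vector $\ket0$. We write $\Lin(H,H')$ for the linear
maps from $H$ to $H'$, $\Lin(H)$ for $\Lin(H,H)$, $X^*$ for the adjoint, and
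$[n]$ for $\{1,\dots,n\}$. Two states, or two channels, are \emph{within
$\varepsilon$} if half the trace norm, or half the diamond norm, of their
difference is at most $\varepsilon$.

\subsection{Processes}
\label{sub:processes}

Fix spaces $H_1,\dots,H_n$, called \emph{slots}, an input space $P$ and an
output space $F$. Let $d\defeq\max_k\dim H_k$.

\begin{defi}[Process]
\label{def:process}
A \emph{process} $W$ is given by a space $E$ and a multilinear map
$\Psi\colon\Lin(H_1)\times\dots\times\Lin(H_n)\to\Lin(P,F\otimes E)$, called a
\emph{dilation} of $W$. On completely positive maps $M_k$ with Kraus operators
$(K_{k,j})_j$, it acts by
\[
 W(M_1,\dots,M_n)(\rho)\defeq\sum_{j_1,\dots,j_n}
 \tr_E\bigl[\Psi(K_{1,j_1},\dots,K_{n,j_n})\,\rho\,
 \Psi(K_{1,j_1},\dots,K_{n,j_n})^*\bigr].
\]
We require that this be a channel whenever all the $M_k$ are channels. Two
dilations give the same process if they agree on all completely positive maps.
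\end{defi}

These are the process matrices of~\cite{ocb} with a global past and future, and
$\Psi$ is a purification of the process matrix. We give a slot the same input
and output space. Unequal dimensions are covered by padding.

A process also acts on arguments with \emph{private registers} $A_k$. We extend
$\Psi$ multilinearly by
\[
 \Psi(X_1\otimes Z_1,\dots,X_n\otimes Z_n)\defeq
 \Psi(X_1,\dots,X_n)\otimes Z_1\otimes\dots\otimes Z_n ,
 \qquad Z_k\in\Lin(A_k).
\]
Put $A\defeq\bigotimes_kA_k$. It is standard that $W$ then sends channels on the
spaces $H_k\otimes A_k$ to a channel from $P\otimes A$ to $F\otimes A$. In
particular, $\Psi$ sends unitaries to an isometry. We abbreviate tuples, as in
$W(M)$ and $\Psi(X)$, and write $W(U)$ for the action on unitary channels.

\subsection{Classical and Quantum Control of the Order}
\label{sub:classes}

A process is in $\CC$ if it can be run in $n$ rounds, where before each round a
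measurement selects a slot that has not yet been used. It is in $\QC$ if this
selection may be coherent. The workspace in a round is then a direct sum indexed
by pairs $(J,k)$, where $J$ is the set of slots already used and $k\notin J$ is
the slot applied to that summand. We use the characterization of these classes
by linear equations, which we state without Choi matrices.

A \emph{form} on $J\subseteq[n]$ is a function $B(X,X')\in\Lin(P)$ that is
conjugate-multilinear in $X=(X_k)_{k\in J}$ and multilinear in
$X'=(X'_k)_{k\in J}$. It is \emph{positive} if $B(X,X')=c(X)^*c(X')$ for a
multilinear map $c$ with values in some $\Lin(P,Z)$, and we then write $B=c^*c$.
It is \emph{$k$-final} if it depends on $X_k$ and $X'_k$ only through
$X_k^*X'_k$. In that case $B^{k}$ denotes the form on $J\setminus\{k\}$ obtained
by putting $X_k=X'_k=1$. On Choi matrices, a $k$-final form is one that is the
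identity on the output of slot $k$, and $B^k$ drops this factor and traces out
the input of that slot.

\begin{prop}[\cite{wdab}]
\label{prop:wdab}
Let $W$ be a process.
\begin{enumerate}
\item We have $W\in\CC$ if and only if the following holds. For each sequence
$\pi$ of distinct slots there is a positive form $B_\pi$ on these slots, final
in the last of them, such that
\[
 B_\emptyset=1,\qquad B_\pi=\sum_{l\notin\pi}B_{\pi l}^{\,l}\quad(|\pi|<n).
\]
Moreover, $W$ has a dilation $\bigoplus_{|\pi|=n}\Psi_\pi$, with
$E=\bigoplus_\pi E_\pi$, such that $\Psi_\pi^*\Psi_\pi=B_\pi$.
\item We have $W\in\QC$ if and only if there are positive $k$-final forms
$B_{J,k}$ on $J$, for $k\in J\subseteq[n]$, such that
\[
 \sum_lB^{\,l}_{\{l\},l}=1,\qquad
 \sum_{k\in J}B_{J,k}=\sum_{l\notin J}B^{\,l}_{J\cup\{l\},l}
 \quad(\emptyset\ne J\ne[n]),\qquad
 \sum_kB_{[n],k}=\Psi^*\Psi .
\]
\end{enumerate}
\end{prop}

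These equations imply the normalization in Definition~\ref{def:process},
because summing a $k$-final form $B$ over the Kraus operators of a channel in
slot $k$ gives $B^k$. They also show that both classes are convex and compact,
and closed under applying a channel to the output.

Both classes are closed under \emph{wrapping} a slot in a circuit with one hole.
Indeed, wrapping replaces $X_k$ by a family
$\Lambda_j(X_k)=\bra jV_2(X_k\otimes1)V_1$, with $V_1,V_2$ isometries, and
\[
 \textstyle\sum_j\Lambda_j(X_k)^*\Lambda_j(X_k')=V_1^*(X_k^*X'_k\otimes1)V_1 .
\]
So it preserves positivity, finality and the equations.

For $\mathbf K\in\{\CC,\QC\}$ we put
\[
 \delta(W,\mathbf K)\defeq\min_{S\in\mathbf K}\ \sup_M\
 \norm{W(M)-S(M)}_\diamond ,
\]
where $M$ ranges over tuples of completely positive trace-nonincreasing maps on
the slots. By compactness, $\delta(W,\mathbf K)=0$ if and only if
$W\in\mathbf K$.

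\subsection{Simulators}
\label{sub:simulators}

From now on all private registers have dimension $D$. A \emph{circuit with $T$
calls} maps $P\otimes A$ to $F\otimes A$. It applies fixed isometries
$V_0,\dots,V_T$, with a call to a fixed slot $k_t$ between $V_{t-1}$ and $V_t$,
and then discards its workspace. A call to slot $k$ is of one of three kinds:
\begin{itemize}
\item a \emph{mixed} call applies a channel $M_k$ to a register
$H_k\otimes A_k$;
\item a \emph{pure} call applies $(U_k\otimes1)\oplus1$, for a unitary $U_k$ on
$H_k\otimes A_k$;
\item a \emph{reversible} call is either a pure call or a pure call to $U_k^*$.
\end{itemize}
Pure calls include both ordinary and controlled calls. A circuit whose
measurements choose the slots, and which makes at most $T$ calls in each run,
can be put in this form with $nT$ calls. The unwanted calls go to dummy
registers.

\begin{defi}[Cost]
We write $\cmix(W,D,\varepsilon)$ for the least number of mixed calls in a
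circuit that is within $\varepsilon$ of $W(M)$ for all channels $M_k$ on
$H_k\otimes A_k$, and $\infty$ if there is no such circuit. The costs $\cpure$
and $\crev$ are defined in the same way for unitary arguments, using pure and
reversible calls.
\end{defi}

The costs are nondecreasing in $D$, since a small private register can be
embedded in a larger one and recovered by a channel.

\subsection{Imitations}
\label{sub:imitations}

The processes that we extract from approximate simulators may act on part of
the private data. We show that this does not help them. For an integer $R\ge1$,
let $G\defeq2d^2$ and $B_R\defeq\C^R\otimes\C^G$. We call the first factor the
\emph{label}.

\begin{defi}[Imitation]
An \emph{$(R,\gamma)$-imitation} of $W$ is a process $S$ with slots
$H_k\otimes B_R$, input $P$ and output $F\otimes B_R^{\otimes n}$, such that for
all unitaries $K_k$ on $H_k\otimes B_R$, the channel $S(K)$ is within $\gamma$
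of $\rho\mapsto W(K)(\rho\otimes\kb00^{\otimes n})$.
\end{defi}

\begin{lem}
\label{lem:imitation}
Let $\mathbf K\in\{\CC,\QC\}$. If $W$ has an $(R,\gamma)$-imitation
$S\in\mathbf K$, then $\delta(W,\mathbf K)\le3\gamma+5n/R$.
\end{lem}
\begin{proof}
For a map $M$ on $H_k$, let $\Lambda(M)$ act on $H_k\otimes B_R$ as follows.
Measure whether $B_R$ holds $\ket0$. If it does, apply $M$ to $H_k$ and reset
$B_R$ to the maximally mixed state. Otherwise, apply $M$ to a dummy state,
discard everything, and output the maximally mixed state of $H_k\otimes B_R$.
Let $S'(M)$ be $S(\Lambda(M_1),\dots,\Lambda(M_n))$ with the outputs $B_R$
discarded. By the closure properties, $S'\in\mathbf K$.

Fix completely positive trace-nonincreasing maps $M_k^1$, and complete them to
channels $M_k^0+M_k^1$. Choose labels $r_k^0,r_k^1\in[R]$ independently and
uniformly. Define $N_k^e$ like $\Lambda(M_k^e)$, except that in the first branch
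the label is set to $\ket{r_k^e}$. Then $\E_rN_k^e=\Lambda(M_k^e)$, and
$N_k\defeq N_k^0+N_k^1$ is a channel.

We first approximate $N_k$ by a mixture of unitary channels. The channel
$\sum_eM_k^e\otimes\kb{r_k^e}{r_k^e}$ has at most $G$ Kraus operators, so it has
a Stinespring isometry $V\colon H_k\otimes\ket0\to H_k\otimes B_R$. Extend $V$
by a Haar-random unitary between the orthogonal complements of its domain and
range, and follow it by a Haar-random unitary on $\C^G$. Let $\overline K_k$ be
the average channel. The random extension destroys the coherence between
$\ket0$ and its complement, and on the branch $\ket0$ the channel
$\overline K_k$ equals $N_k$. On the other branch it outputs the normalized
projection $1-VV^*$, averaged over the unitaries on $\C^G$. The range of $V$ has
relative dimension $p=1/(RG)$. Hence $N_k=(1-p)\overline K_k+pN'_k$ for some
channel $N_k'$.

Fix an input state $\rho$, possibly with a reference system. By multilinearity,
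$S(N)$ is within $np$ of $S(\overline K)$. Also, $W(N)$ and $W(\overline K)$
agree when the private registers hold $\ket0$. So the states $S(N)(\rho)$ and
$W(N)(\rho\otimes\kb00^{\otimes n})$ are within $\gamma'\defeq\gamma+n/R$.

Each of these two states is a sum of positive terms indexed by
$e\in\{0,1\}^n$. We regard $e$ as a random outcome, and we let
$\ell_1,\dots,\ell_n$ be the results of measuring the output labels. The term
indexed by $e$ does not depend on $r_k^{1-e_k}$. So in both experiments
$\ell_k=r_k^{1-e_k}$ has probability $1/R$. In the experiment with $W$ we always
have $\ell_k=r_k^{e_k}$. Therefore, in the experiment with $S$, we have
$\ell_k\in\{r_k^0,r_k^1\}$ for all $k$, except with probability $\gamma'$. It
follows that the events
\[
 \{e_k=1\text{ for all }k\}\qquad\text{and}\qquad
 \{\ell_k=r_k^1\text{ for all }k\}
\]
differ with probability at most $n/R$ for $W$, and at most $\gamma'+n/R$ for
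$S$.

Consider the unnormalized states left on $F$ and the reference by these events.
For the second event, the two experiments differ by at most $2\gamma'$ in trace
norm. For the first event they give $S'(M^1)(\rho)$ and $W(M^1)(\rho)$. These
therefore differ by at most $3\gamma'+2n/R=3\gamma+5n/R$.
\end{proof}

\section{Classical Control}
\label{sec:classical}

This section concerns mixed calls. We treat exact simulation in
\secref{sub:amplitudes} and \secref{sub:events}, and approximate simulation in
\secref{sub:tokens}.

\subsection{The Amplitude of a Schedule}
\label{sub:amplitudes}

Suppose that a circuit with $T$ mixed calls simulates $W$ exactly for $D=3$.
Keep its workspace $E'$, and insert an arbitrary operator
$Y_t\in\Lin(H_{k_t}\otimes\C^3)$ at call $t$. We obtain a multilinear map
\[
 \Phi(Y_1,\dots,Y_T)\defeq V_T(Y_T\otimes1)V_{T-1}\cdots V_1(Y_1\otimes1)V_0
 \ \in\ \Lin(P,F\otimes E')\otimes\Lin(\C^3)^{\otimes n}.
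\]
We say that the \emph{$k$-th factor} of an element of this space lies in a
subspace $\mathcal S\subseteq\Lin(\C^3)$ if the element belongs to the tensor
product with $\mathcal S$ in place of the $k$-th copy of $\Lin(\C^3)$.

\begin{lem}
\label{lem:support}
Let $\mathcal S$ be the span of the Kraus operators of a channel on $\C^3$. If
$Y_t\in\Lin(H_k)\otimes\mathcal S$ for all calls $t$ to slot $k$, then the
$k$-th factor of $\Phi(Y)$ lies in $\mathcal S$.
\end{lem}
\begin{proof}
Let $M_k$ be the tensor product of this channel with the completely
depolarizing channel on $H_k$. Let the other arguments be completely
depolarizing. The Kraus operators of $W(M)$ have their $k$-th factor in
$\mathcal S$. Any two Kraus families of one channel have the same span, so the
claim holds when each $Y_t$ is a Kraus operator of $M_{k_t}$. It extends by
multilinearity.
\end{proof}

We use three such spaces: $\C Z$ and $\spn\{1,Z\}$ for a unitary $Z$, and
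\[
 \mathcal S_0\defeq\{Z\mid\bra1Z\ket0=0\}.
\]
The last one belongs to the channel whose Kraus operators are suitable multiples
of the matrix units other than $\kb10$.

\begin{lem}
\label{lem:linear}
Let $f\colon\Lin(\C^3)\to\Lin(\C^3)$ be linear, with $f(Z)\in\spn\{1,Z\}$ for
every unitary $Z$. Then there is a scalar $a$ such that $f(Z)-aZ\in\C1$ for
all $Z$.
\end{lem}
\begin{proof}
The polynomial map $Z\mapsto1\wedge Z\wedge f(Z)$ vanishes on the unitary group,
which is Zariski dense, so it vanishes everywhere. Also $f(1)\in\C1$. Thus $f$
induces a map on $\Lin(\C^3)/\C1$ for which every nonzero vector is an
eigenvector. Such a map is a scalar.
\end{proof}

A \emph{schedule} is a partial function $\tau$ from $[n]$ to $[T]$ such that
call $\tau(k)$ is a call to slot $k$. We write $\tau[k\mapsto t]$ for an
extension of $\tau$. Given operators $K_t\in\Lin(H_{k_t})$ for all $t$, and
operators $Z_k\in\Lin(\C^3)$ for $k\in\dom\tau$, let $\Phi_\tau(K;Z)$ be the
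value of $\Phi$ at
\[
 Y_{\tau(k)}=K_{\tau(k)}\otimes Z_k\quad(k\in\dom\tau),\qquad
 Y_t=K_t\otimes1\quad\text{at all other calls}.
\]
By the two lemmas, its $k$-th factor lies in $\spn\{1,Z_k\}$ if $k\in\dom\tau$,
and in $\C1$ otherwise.

\begin{defi}[Amplitude]
Take each $Z_k$ to be non-scalar, and expand $\Phi_\tau(K;Z)$ in the resulting
product basis. The \emph{amplitude} $a_\tau(K)\in\Lin(P,F\otimes E')$ is the
coefficient of the basis element that has $Z_k$ in every factor $k\in\dom\tau$.
\end{defi}

By Lemma~\ref{lem:linear}, applied to one factor at a time, $a_\tau(K)$ does not
depend on the $Z_k$. It is multilinear in $K$. We may think of it as the
amplitude for each private register $k\in\dom\tau$ to pass through call
$\tau(k)$.

\begin{lem}[Exhaustivity]
\label{lem:exhaustive}
If $k\notin\dom\tau$, then $a_\tau=\sum_{t\,:\,k_t=k}a_{\tau[k\mapsto t]}$.
\end{lem}
\begin{proof}
Let $Z$ be self-adjoint and non-scalar. In $\Phi_\tau$, insert $e^{i\theta Z}$
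as the private operator of \emph{every} call to $k$. In the factors other than
$k$, take the coefficient that defines $a_\tau$. By Lemma~\ref{lem:support}, the
result is $\eta(\theta)\otimes e^{i\theta Z}$, with $\eta$ smooth and
$\eta(0)=a_\tau(K)$. Differentiate at $0$ by the product rule and compare the
coefficients of $iZ$.
\end{proof}

We next express products of amplitudes through the circuit itself. Let $\sigma$
and $\tau$ be schedules. For each slot $k$, choose $Z_k$, $Z_k'$ and a digit
$v_k$ from the following table.
\[
\begin{array}{l|ccc}
 & Z_k & Z'_k & v_k\\ \hline
 k\text{ in both domains} & \kb20 & \kb21 & 1\\
 k\text{ in }\dom\tau\text{ only} & & \kb01 & 1\\
 k\text{ in }\dom\sigma\text{ only} & \kb10 & & 1\\
 k\text{ in neither} & & & 0
\end{array}
\]
We then have
\begin{equation}
\label{eq:extract}
 a_\sigma(K)^*a_\tau(K')=
 \bra{0\cdots0}\ \Phi_\sigma(K;Z)^*\,\Phi_\tau(K';Z')\ \ket{v_1\cdots v_n}.
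\end{equation}
Indeed, in the first row the $k$-th factor of the product is spanned by $1$,
$Z_k^*$, $Z_k'$ and $Z_k^*Z'_k=\kb01$, and only the last of these has a nonzero
$(0,1)$ entry. The other rows are immediate.

The causal order of the circuit enters through the following observation. It
holds because the $V_t$ are isometries.

\begin{lem}[Last call]
\label{lem:last}
Suppose that $Y_t=Y'_t=1$ for all $t>s$. Then $\Phi(Y)^*\Phi(Y')$ depends on
$Y_s$ and $Y_s'$ only through $Y_s^*Y'_s$. \qed
\end{lem}

\begin{lem}[Non-overlapping]
\label{lem:exclusive}
Let call $s$ be a call to slot $k$. Let $\sigma,\tau$ be schedules that are
undefined at $k$ and have all their values below $s$. Suppose that $K_t=K'_t=1$
for $t\ge s$. Then
\begin{align*}
 a_\sigma(K)^*\,a_{\tau[k\mapsto s]}(K')
   &=a_{\sigma[k\mapsto s]}(K)^*\,a_{\tau[k\mapsto s]}(K'),\\
 a_{\sigma[k\mapsto r]}(K)^*\,a_{\tau[k\mapsto s]}(K')
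   &=0\qquad\text{for every call $r<s$ to slot $k$}.
\end{align*}
\end{lem}
\begin{proof}
Apply~\eqref{eq:extract} to both sides of the first equation. The two
expressions differ only at call $s$, where both have
$Y_s^*Y'_s=1\otimes\kb01$. They are equal by Lemma~\ref{lem:last}.

For the second equation, \eqref{eq:extract} puts $\kb20$ at call $r$ of the left
circuit and $\kb21$ at call $s$ of the right circuit. By Lemma~\ref{lem:last},
we may instead put $\kb12$ at call $s$ of the left circuit and the identity at
call $s$ of the right circuit. Now the $k$-th factor of the right circuit lies
in $\C1$. The operators $1$, $\kb20$ and $\kb12$ belong to $\mathcal S_0$, so
the $k$-th factor of the left circuit lies in $\mathcal S_0$. Since
$\bra0Z^*\ket1=0$ for $Z\in\mathcal S_0$, the expression vanishes.
\end{proof}

\subsection{Exact Simulation}
\label{sub:events}

We now assemble the amplitudes into a solution of the equations for $\CC$. For a
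schedule $\tau$ and operators $X=(X_k)_{k\in\dom\tau}$, let $K^\tau(X)$ have
$X_k$ at call $\tau(k)$ and the identity at all other calls. If $\tau$ is total,
put $\Psi_\tau(X)\defeq a_\tau(K^\tau(X))$.

\begin{lem}
\label{lem:dilation}
The direct sum of the $\Psi_\tau$ over all total schedules is a dilation of $W$.
\end{lem}
\begin{proof}
Fix $X_1,\dots,X_n$ and a small $p>0$. Let $M_k$ be the channel with the two
Kraus operators
\[
 \sqrt p\,X_k\otimes\kb10\qquad\text{and}\qquad
 \bigl(1-p\,X_k^*X_k\otimes\kb00\bigr)^{1/2}.
\]
We call the first one a \emph{jump}. The second one is $1+O(p)$ and lies in
$\Lin(H_k)\otimes\mathcal S_0$. Start all private registers in $\ket0$ and
project all of them onto $\ket1$ at the end. From $W(M)$ we obtain the map
$\rho\mapsto p^n\tr_E[\Psi(X)\rho\Psi(X)^*]$.

In the simulator, a sequence of Kraus operators in which some slot never jumps
contributes nothing, by Lemma~\ref{lem:support}. Sequences with more than $n$
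jumps contribute $O(p^{n+1})$. The other sequences correspond to total schedules
$\tau$, and each contributes
$p^n\tr_{E'}[\Psi_\tau(X)\rho\Psi_\tau(X)^*]+O(p^{n+1})$. Divide by $p^n$ and
let $p\to0$. The two dilations agree on all maps with a single Kraus operator,
and hence on all completely positive maps.
\end{proof}

\begin{prop}
\label{prop:exact}
If $\cmix(W,3,0)<\infty$, then $W\in\CC$.
\end{prop}
\begin{proof}
Let $0\le s\le T$, and let $\tau$ be a schedule with values at most $s$. Let
$c_{\tau,s}(X)$ be the sum of $a_\sigma(K^\tau(X))$ over the total schedules
$\sigma\supseteq\tau$ with $\sigma(k)>s$ for all $k\notin\dom\tau$. By
Lemma~\ref{lem:exhaustive} and inclusion--exclusion,
\begin{equation}
\label{eq:past}
 c_{\tau,s}(X)=\sum_{\substack{\sigma\supseteq\tau\\ \text{values of }\sigma\,\le\,s}}
 (-1)^{|\dom\sigma|-|\dom\tau|}\ a_\sigma(K^\tau(X)).
\end{equation}
Let $B_{\tau,s}\defeq c_{\tau,s}^*c_{\tau,s}$, a positive form on $\dom\tau$.
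It has the following four properties.

\begin{itemize}
\item \emph{Boundary values.} We have $B_{\emptyset,0}=1$, because
$\Phi(1,\dots,1)=a_\emptyset(1,\dots,1)\otimes1$ is an isometry. If $\tau$ is
total, then $B_{\tau,s}=\Psi_\tau^*\Psi_\tau$. Otherwise $B_{\tau,T}=0$.

\item \emph{Finality.} If $\tau(k)=s$, then $B_{\tau,s}$ is $k$-final. To see
this, expand it by~\eqref{eq:past} and~\eqref{eq:extract}. In every term, all
calls after $s$ receive the identity, and
$Y_s^*Y'_s=X_k^*X'_k\otimes\kb01$. Now use Lemma~\ref{lem:last}.

\item \emph{A call to a used slot.} If $k_{s+1}\in\dom\tau$, then
$B_{\tau,s}=B_{\tau,s+1}$ by definition.

\item \emph{A call to a new slot.} If $k\defeq k_{s+1}\notin\dom\tau$ and
$\tau'\defeq\tau[k\mapsto s+1]$, then
\begin{equation}
\label{eq:step}
 B_{\tau,s}=B_{\tau,s+1}+B^{\,k}_{\tau',s+1}.
\end{equation}
\end{itemize}

To prove~\eqref{eq:step}, put $c'\defeq c_{\tau,s+1}$ and let $c''$ be
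$c_{\tau',s+1}$ with $X_k=1$. By definition $c_{\tau,s}=c'+c''$. Let $\sigma$
range over the schedules in~\eqref{eq:past} that are undefined at $k$, and write
$\pm_\sigma$ for their signs. With all amplitudes evaluated at $K^\tau(X)$, we
have
\[
 c'=\sum_\sigma\pm_\sigma\Bigl(a_\sigma-a_{\sigma[k\mapsto s+1]}
      -\sum_{r\le s,\ k_r=k}a_{\sigma[k\mapsto r]}\Bigr),
 \qquad
 c''=\sum_\sigma\pm_\sigma\,a_{\sigma[k\mapsto s+1]} .
\]
Lemma~\ref{lem:exclusive} gives $c'(X)^*c''(X')=0$ for all $X,X'$. The other
cross term vanishes by taking adjoints, and~\eqref{eq:step} follows.

Write $B_\tau\defeq B_{\tau,\max\tau}$, with $\max\emptyset=0$. If $\tau$ is not
total, then telescoping from $s=\max\tau$ to $s=T$ yields
\[
 B_\tau=\sum_{t>\max\tau,\ k_t\notin\dom\tau}B_{\tau[k_t\mapsto t]}^{\,k_t}.
\]
Each schedule lists its slots in order of time. Let $B_\pi$ be the sum of the
$B_\tau$ whose list is $\pi$. For $|\pi|=n$, let $\Psi_\pi$ be the direct sum of
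the corresponding $\Psi_\tau$. By the last equation and
Lemma~\ref{lem:dilation}, these satisfy Proposition~\ref{prop:wdab}(1).
\end{proof}

\subsection{Approximate Simulation}
\label{sub:tokens}

For approximate simulation we let the private register grow, and we use the
extra space for a token that cannot be copied. We need Werner's
bound~\cite{werner}: if a channel receives one copy of a Haar-random unit vector
$\varphi\in\C^L$ and outputs two registers, then the average probability that
both pass the test for $\varphi$ is at most $2/(L+1)$.

\begin{lem}
\label{lem:cc-imitation}
Let $D=2d^2RL$ and $\cmix(W,D,\varepsilon)\le T$. Then $W$ has an
$(R,\gamma)$-imitation in $\CC$ with $\gamma=\varepsilon+T^2/(L+1)$.
\end{lem}
\begin{proof}
Write each private register as $B_R\otimes\C^L$, and call the second factor the
token. Choose independent Haar-random vectors $\varphi_k\in\C^L$. Given a
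unitary $K_k$ on $H_k\otimes B_R$, let $M_k$ test the token for $\varphi_k$,
apply $K_k$ if the test succeeds, and in either case reset the token to $\ket0$.
If the private registers start in $\ket0\otimes\varphi_k$ and the tokens are
finally discarded, then $W(M)$ is the channel to be imitated.

Define $S$ by sampling the $\varphi_k$ and running the simulator on these
private inputs. The process $S$ performs the tests itself, and it uses slot $k$
at the first successful test for $\varphi_k$. At a second success for the same
slot it aborts and outputs a fixed state. Before it stops, it uses all remaining
slots on dummy registers. Measurements select the slots, so $S\in\CC$. It
suffices to bound the probability of an abort by $T^2/(L+1)$, for all $K$ and
all input states.

Fix two calls $t<t'$ to the same slot $k$, and consider the event that these are
the first two successes for $\varphi_k$. A failed test acts as ``discard and
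reset the token'' minus a completely positive map. So the probability of the
event can only increase if, at the other calls to $k$ before $t'$, we discard
and reset the token unconditionally. At $t$ and $t'$ we set the token aside,
supply $\ket0$ in its place, and apply $K_k$. The resulting circuit does not
depend on $\varphi_k$ except through its one input copy, and the event requires
both stored tokens to pass the test. Its probability is therefore at most
$2/(L+1)$. There are at most $T^2/2$ pairs $t<t'$.
\end{proof}

\begin{thm}[Classical control]
\label{thm:cc}
For every process $W$, the following are equivalent:
\begin{enumerate}
\item $W\in\CC$;
\item $\cmix(W,D,0)\le n^2$ for all $D$;
\item $\cmix(W,3,0)<\infty$;
\item $\liminf_{D\to\infty}\cmix(W,D,\varepsilon)/\sqrt D=0$ for every
$\varepsilon>0$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1)$\Rightarrow$(2), which is in~\cite{mb}, call all $n$ arguments in each
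of the $n$ rounds. Give the selected argument its real input and private
register, and give dummies to the others. Clearly (2) implies (3) and (4), and
(3) implies (1) by Proposition~\ref{prop:exact}.

Finally, suppose that $\delta\defeq\delta(W,\CC)>0$. Put
$R\defeq\lceil10n/\delta\rceil$ and $L\defeq\lfloor D/(2d^2R)\rfloor$. By
Lemma~\ref{lem:imitation}, every $(R,\gamma)$-imitation in $\CC$ has
$\gamma\ge\delta/6$. For $L\ge1$ and $\varepsilon\le\delta/60$,
Lemma~\ref{lem:cc-imitation} then gives
\[
 \cmix(W,D,\varepsilon)\ge\sqrt{\delta L/7},
\]
so (4) fails.
\end{proof}

\section{Quantum Control}
\label{sec:quantum}

A unitary argument cannot measure or destroy a token, so pure calls need a
different argument. We show that a simulator must be nearly linear in each
argument, and that the multilinear part of any circuit extends to a process
in $\QC$.

\subsection{The Multilinear Part of a Circuit}

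Consider a circuit with pure calls and input $P$, and keep its workspace. If we
replace the unitaries $U_k$ by arbitrary operators $X_k$, then its output is a
polynomial in $X_1,\dots,X_n$. Its \emph{multilinear part} is the component of
degree one in each $X_k$.

\begin{lem}
\label{lem:linear-part}
Let $s$ be the multilinear part of a circuit with pure calls. Then some process
in $\QC$ has a dilation of the form $s\oplus s'$, where the direct sum is taken
in the discarded space.
\end{lem}
\begin{proof}
For $J\subseteq[n]$, let $c_{J,t}$ be the component of the circuit up to $V_t$
that has degree one in the $X_k$ with $k\in J$ and degree zero in the others.
Suppose that call $t+1$ goes to slot $k$, and let $\Pi$ be the projection onto
the summand on which it acts. For $k\notin J$,
\[
 c_{J,t+1}=V_{t+1}\Pi^\perp c_{J,t},\qquad
 c_{J\cup\{k\},t+1}=V_{t+1}\bigl(\Pi^\perp c_{J\cup\{k\},t}
   +(X_k\otimes1)\Pi c_{J,t}\bigr).
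\]
The two terms in the bracket have orthogonal ranges. Let $e_{J,t}$ be the
positive form of the second term. It is $k$-final, and $e_{J,t}^k$ is the form
of $\Pi c_{J,t}$. Thus the call subtracts $e^k_{J,t}$ from $c_J^*c_J$ and adds
$e_{J,t}$ to $c_{J\cup\{k\}}^*c_{J\cup\{k\}}$. It also subtracts from the latter
the positive form of $\Pi c_{J\cup\{k\},t}$.

Let $B_{J\cup\{k\},k}$ be the sum of the $e_{J,t}$ over the calls to $k$.
Telescoping gives, for every $J$,
\[
 \sum_{k\in J}B_{J,k}=\sum_{l\notin J}B^{\,l}_{J\cup\{l\},l}+R_J
\]
with a positive remainder $R_J$. For $J=\emptyset$ the left side is read as $1$.
The remainder $R_{[n]}$ is $s^*s$ plus a positive form.

We remove the remainders for $J\ne[n]$, in order of increasing size. Pick
$l\notin J$, and add to $B_{J\cup\{l\},l}$ the positive $l$-final form
$R_J\cdot\bra0X_l^*X'_l\ket0$. This cancels $R_J$ and adds a positive form to
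$R_{J\cup\{l\}}$. At the end we have $\sum_kB_{[n],k}=s^*s+s'^*s'$ for some
multilinear $s'$, whose output on $F$ we may take to be $\ket0$. These are the
equations of Proposition~\ref{prop:wdab}(2).
\end{proof}

\subsection{Forcing Linearity}

A global phase of an argument is invisible in $W(U)$, so correctness does not
directly constrain the degree of a simulator. We hide two copies of the argument
at unknown addresses and observe their relative phase.

\begin{lem}
\label{lem:qc-imitation}
Let $D=2d^2RL$ with $L\ge2$, and let $\cpure(W,D,\varepsilon)\le T$. Then $W$
has an $(R,\gamma)$-imitation in $\QC$ with
$\gamma=5\varepsilon+8T/\sqrt{L-1}$.
\end{lem}
\begin{proof}
Write each private register as $B_R\otimes\C^L$, and call the second factor the
address. Let $C(U)$ be the isometry computed by the simulator before it discards
its workspace. For $x\in[L]$, consider the circuit that starts every private
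register in $\ket0\ket x$ and runs $C$ with the arguments
\[
 X_k\otimes\kb xx+1\otimes(1-\kb xx),\qquad X_k\in\Lin(H_k\otimes B_R).
\]
It makes pure calls to the $X_k$. Let $s_x$ be its multilinear part, and let
$S_x\in\QC$ be given by Lemma~\ref{lem:linear-part}. Let $S\in\QC$ be the
uniform mixture of the $S_x$, with the output addresses discarded. We show that
$S$ is the required imitation.

Fix unitaries $K_k$ on $H_k\otimes B_R$ and a unit input vector $\xi$, possibly
with a reference system. Put
\[
 \xi_x\defeq\xi\otimes(\ket0\ket x)^{\otimes n},\qquad
 \omega\defeq W(K)(\xi\xi^*\otimes\kb00^{\otimes n}).
\]
Choose distinct addresses $x,y$ and unit complex numbers $\theta_k,\theta'_k$
uniformly at random. Let $U^x_k$ act as $\theta_kK_k$ at address $x$ and as the
identity elsewhere. Define $U_k^y$ in the same way using $\theta'_k$ and $y$.
Let $U_k\defeq U_k^xU_k^y$, and put
\[
 b_x(\theta)\defeq C(U^x)\xi_x,\qquad b_y(\theta')\defeq C(U^y)\xi_y .
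\]

The run producing $b_x(\theta)$ does not depend on $y$. At each of its calls,
the component that is sent to address $y$ therefore has expected norm at most
$1/\sqrt{L-1}$. Replacing $U^x$ by $U$ one call at a time, as in~\cite{bbbv},
gives
\begin{equation}
\label{eq:hybrid}
 \E\,\norm{C(U)\xi_x-b_x(\theta)}\le\beta\defeq2T/\sqrt{L-1}.
\end{equation}
The same bound holds with $y$ in place of $x$.

Put $\Theta\defeq\prod_k\theta_k$ and $\Theta'\defeq\prod_k\theta'_k$. Since a
dilation of $W$ is multilinear,
\[
 W(U)(\xi_x\xi_y^*)=\Theta\,\overline{\Theta'}\ \omega\otimes\kb xy^{\otimes n}.
\]
The operator $\xi_x\xi_y^*$ has trace norm one, so the simulator reproduces this
output up to $2\varepsilon$ in trace norm. We pair both outputs with the
contraction $Q\defeq1\otimes\kb yx^{\otimes n}$ and use~\eqref{eq:hybrid}. This
yields
\[
 \E\,\bigl|\langle b_y(\theta'),Q\,b_x(\theta)\rangle
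      -\Theta\,\overline{\Theta'}\bigr|\le2\varepsilon+2\beta .
\]
Now multiply by $\overline\Theta\,\Theta'$ and average over the phases first. We
have $\E_\theta[\overline\Theta\,b_x(\theta)]=s_x(K)\xi$, a vector of norm at
most one. Hence $\E_x\norm{s_x(K)\xi}\ge1-2\varepsilon-2\beta$, and so
\[
 \E_x\bigl(1-\norm{s_x(K)\xi}^2\bigr)\le4\varepsilon+4\beta .
\]

Consider two output states: that of $S_x(K)$, and that of $b_x(\theta)$ averaged
over $\theta$. Each is the reduced operator of $s_x(K)\xi$ plus a positive
operator. For the second state, this holds because averaging removes the cross
terms between different degrees. The two states are therefore within
$1-\norm{s_x(K)\xi}^2$. After the addresses are discarded, the second state is
within $\varepsilon$ of $\omega$, by correctness of the simulator on $U^x$.
Averaging over $x$ gives the bound $5\varepsilon+4\beta$.
\end{proof}

\begin{thm}[Quantum control]
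\label{thm:qc}
For every process $W$, the following are equivalent:
\begin{enumerate}
\item $W\in\QC$;
\item $\cpure(W,D,0)\le n^2$ for all $D$;
\item $\liminf_{D\to\infty}\cpure(W,D,\varepsilon)/\sqrt D=0$ for every
$\varepsilon>0$.
\end{enumerate}
\end{thm}
\begin{proof}
A round of a process in $\QC$ applies $U_k$ to the summands indexed by $(J,k)$,
so it takes $n$ pure calls. This gives (1)$\Rightarrow$(2); see~\cite{mb} for a
simulation with uncontrolled calls. Clearly (2) implies (3).

Suppose that $\delta\defeq\delta(W,\QC)>0$, and choose $R$ and $L$ as in the
proof of Theorem~\ref{thm:cc}. Every $(R,\gamma)$-imitation in $\QC$ has
$\gamma\ge\delta/6$. For $L\ge2$ and $\varepsilon\le\delta/60$,
Lemma~\ref{lem:qc-imitation} then gives
\[
 \cpure(W,D,\varepsilon)\ge\delta\sqrt{L-1}/96,
\]
so (3) fails.
\end{proof}

\section{Combining Quantum Control and Adjoints}
\label{sec:adjoints}

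We now allow reversible calls, and we compile an arbitrary process $W$ with
dilation $\Psi$. The circuit implements the isometry $\Psi(U)$ itself. Write
$F'\defeq F\otimes E$.

\subsection{A Signed Identity}

We consider three ways of treating a slot. We can $\run$ the argument as usual.
We can $\skp$ it: the input of the slot is stored, and the process receives
$\ket0$ in return. Or we can run it $\late$: we skip it, and apply it to the
stored input after the process has finished.

Formally, let $\sigma\in\{\run,\skp,\late\}^n$. For each $k$ with
$\sigma_k\ne\run$, let $i_k$ range over an orthonormal basis of $H_k$. Define
\[
 \Psi_\sigma(X)\defeq\sum_{i}\Psi(X_1^\sigma,\dots,X_n^\sigma)\otimes\ket{i},
 \qquad
 X_k^\sigma\defeq
 \begin{cases}
   X_k & \text{if }\sigma_k=\run,\\
   \kb0{i_k} & \text{if }\sigma_k=\skp,\\
   \kb0{i_k}X_k & \text{if }\sigma_k=\late.
 \end{cases}
\]
This maps $P$ to $F'\otimes\bigotimes_{\sigma_k\ne\run}H_k$. It is multilinear
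in the arguments that are not skipped. We extend it to private registers as
before, with the identity on the private registers of skipped slots.

We need two facts. First, skipping a slot amounts to inserting a fixed channel.
So if $\sigma$ has no entry $\late$, then $\Psi_\sigma$ is a dilation of a
process whose slots are those marked $\run$. Second, changing $\sigma_k$ from
$\skp$ to $\late$ composes $\Psi_\sigma(U)$ with $U_k$, acting on the stored
copy of $H_k$ and on $A_k$. This follows by writing
$U_k=\sum_{i,j}\kb ij\otimes U_{k,ij}$ and using linearity in slot $k$. In
particular, $\Psi_\sigma(U)$ is an isometry for all unitary arguments.

Call $\sigma$ \emph{even} or \emph{odd} according to its number of entries
$\late$.

\begin{lem}
\label{lem:signed}
For all operators $X_k,X'_k\in\Lin(H_k)$,
\[
 \sum_{\sigma\text{ even}}\Psi_\sigma(X)^*\Psi_\sigma(X')
 =1+\sum_{\sigma\text{ odd}}\Psi_\sigma(X)^*\Psi_\sigma(X').
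\]
\end{lem}
\begin{proof}
The form $\Psi(X)^*\Psi(X')$ extends to a multilinear function $w$ of the linear
maps $\rho\mapsto X_k'\rho X_k^*$ on the spaces $\Lin(H_k)$. By
Definition~\ref{def:process}, $w=1$ on tuples of channels. The completely
depolarizing channel has a positive definite Choi matrix, so every
trace-preserving linear map is a complex affine combination of channels. Hence
$w=1$ on all tuples of trace-preserving maps. Apply this to the maps
\[
 \rho\ \longmapsto\ X'_k\rho X_k^*+\tr(\rho)\kb00-\tr(X'_k\rho X_k^*)\kb00
\]
and expand. The three terms correspond to $\run$, $\skp$ and $\late$.
\end{proof}

Let $\Sigma$ be the set of even words other than $(\run,\dots,\run)$. For
$\sigma\in\Sigma$, let $k(\sigma)$ be the first position not marked $\run$, and
let $\overline\sigma$ be obtained by exchanging $\skp$ and $\late$ at that
position. Then $\sigma\mapsto\overline\sigma$ is a bijection from $\Sigma$ onto
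the odd words, so
\[
 N\defeq|\Sigma|=(3^n-1)/2 .
\]
Let $\mathcal V$ be the direct sum of the codomains of the $\Psi_\sigma$ for
$\sigma\in\Sigma$, and define
\[
 v(U)\xi\defeq\bigoplus_{\sigma\in\Sigma}\Psi_\sigma(U)\xi\ \in\
 \mathcal V\otimes A .
\]
Let $O(U)$ be the unitary on $\mathcal V\otimes A$ that acts on the summand
$\sigma$ as $U_{k(\sigma)}$ if $\sigma_{k(\sigma)}=\skp$, and as
$U_{k(\sigma)}^*$ otherwise. By the second fact above,
$O(U)v(U)\xi=\bigoplus_{\sigma\in\Sigma}\Psi_{\overline\sigma}(U)\xi$.

\begin{prop}
\label{prop:catalyst}
There is a unitary $Y$ on $P\oplus F'\oplus\mathcal V$, depending only on
$\Psi$, such that for all private registers, all unitary arguments $U$ and all
$\xi\in P\otimes A$,
\[
 (Y\otimes1_A)\bigl(\xi,\ 0,\ O(U)v(U)\xi\bigr)
   =\bigl(0,\ \Psi(U)\xi,\ v(U)\xi\bigr).
\]
\end{prop}
\begin{proof}
For $X_k\in\Lin(H_k)$ and $\zeta\in P$, consider the vectors
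\[
 \Bigl(\zeta,\ 0,\ \bigoplus_{\sigma\in\Sigma}\Psi_{\overline\sigma}(X)\zeta\Bigr)
 \qquad\text{and}\qquad
 \Bigl(0,\ \Psi(X)\zeta,\ \bigoplus_{\sigma\in\Sigma}\Psi_\sigma(X)\zeta\Bigr).
\]
By Lemma~\ref{lem:signed}, these two families, indexed by $(X,\zeta)$, have the
same inner products. So a single unitary $Y$ maps the first family to the
second. Both families are affine in each $X_k$, so the resulting identity holds
separately for each multilinear component. It therefore remains true after
extension to private registers.
\end{proof}

Thus one use of $O(U)$ turns $\xi$ into $\Psi(U)\xi$, provided that the vector
$v(U)\xi$ is present, and this vector is returned unchanged. It involves only
processes with fewer slots, so it can be prepared recursively.

\subsection{The Circuit}

We work on $\mathcal Z\otimes A$, for a finite-dimensional workspace
$\mathcal Z$. A \emph{layer} is a unitary that acts on each summand of some
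decomposition of $\mathcal Z$ either as the identity, or as $U_k$ or $U_k^*$ on
$A_k$ and a tensor factor $H_k$ of that summand. A layer takes at most $2n$
reversible calls. A \emph{circuit of depth $m$} is a product of at most $m$
layers and of constant unitaries on $\mathcal Z$. Adjoints and direct sums of
circuits of depth $m$ have depth $m$.

A circuit $C$ \emph{implements} $\Psi$ if there are fixed isometries
$\iota\colon P\to\mathcal Z$ and $\kappa\colon F'\to\mathcal Z$ such that
$C(U)\iota=\kappa\Psi(U)$, for all private registers and all unitary arguments.
Here and below we omit the identity on $A$.

\begin{lem}[Oblivious amplification \cite{bccks}]
\label{lem:amplify}
Suppose that a circuit $Q$ of depth $m$ satisfies
$\kappa^*Q(U)\iota=\frac12\Psi(U)$ for all $U$. Then a circuit of depth $3m$
implements $\Psi$.
\end{lem}
\begin{proof}
Omit the argument $U$. We have $(1-2\kappa\kappa^*)Q\iota=Q\iota-\kappa\Psi$.
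Applying $Q^*$ gives $\iota-Q^*\kappa\Psi$. Since
$\iota^*Q^*\kappa\Psi=\frac12\Psi^*\Psi=\frac12$, applying $1-2\iota\iota^*$
gives $-Q^*\kappa\Psi$. Hence $-Q(1-2\iota\iota^*)Q^*(1-2\kappa\kappa^*)Q$
implements $\Psi$.
\end{proof}

\begin{thm}[Universality]
\label{thm:rev}
Every dilation of a process with $n$ slots is implemented by a circuit of depth
$n3^{n+1}$. In particular, for every process $W$ and every $D$,
\[
 \crev(W,D,0)\le6n^23^n .
\]
\end{thm}
\begin{proof}
The proof is by induction on $n$. For $n=0$, the dilation is a constant
isometry.

Let $n\ge1$. Each $\Psi_\sigma$ with $\sigma\in\Sigma$ is a dilation of a
process with at most $n-1$ slots, followed by at most $n$ late calls. By
induction, it is implemented on some workspace $\mathcal Z_\sigma$ in depth
$(n-1)3^n+n$. Put
\[
 \mathcal Z\defeq(P\oplus F')^{\oplus N}\ \oplus\
 \bigoplus_{\sigma\in\Sigma}\mathcal Z_\sigma\ \oplus\ F' ,
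\]
and regard $\mathcal V$ as a subspace of $\bigoplus_\sigma\mathcal Z_\sigma$.
Let $\iota$ send $\xi$, with amplitude $1/\sqrt{2N}$, to each of the $N$ copies
of $P$ and to the input of each $\mathcal Z_\sigma$. The circuit $Q$ has two
stages.
\begin{itemize}
\item Run the direct sum of the circuits for the $\Psi_\sigma$. The state
becomes
\[
 \tfrac1{\sqrt{2N}}\bigl(\xi,\dots,\xi;\ v(U)\xi;\ 0\bigr).
\]
\item For $j=1,\dots,N$, apply the layer $O(U)$ to $\mathcal V$, and then apply
$Y$ to the sum of $\mathcal V$ and the $j$-th copy of $P\oplus F'$. By
Proposition~\ref{prop:catalyst}, the state becomes
\[
 \tfrac1{\sqrt{2N}}\bigl(\Psi(U)\xi,\dots,\Psi(U)\xi;\ v(U)\xi;\ 0\bigr).
\]
\end{itemize}
Let $\kappa$ embed $F'$ with amplitude $1/\sqrt{2N}$ in each of the first $N$
copies of $F'$, and with amplitude $1/\sqrt2$ in the last summand. Then
$\kappa^*Q(U)\iota=\frac12\Psi(U)$. Since $n+N\le3^n$, the depth of $Q$ is at
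most $(n-1)3^n+n+N\le n3^n$. Lemma~\ref{lem:amplify} completes the induction.
The bound on calls follows by multiplying the depth by $2n$.
\end{proof}

\begin{rem}
\label{rem:infinite}
The proof does not use that the private registers are finite-dimensional. Since
$H_k$ is finite-dimensional, a unitary on $H_k\otimes A_k$ is always a finite sum
of elementary tensors. The same circuit therefore works for private registers
such as $\ell^2(\mathbb N)$.
\end{rem}

\section{Illustrative Examples}
\label{sec:examples}

We apply the three theorems to standard processes, and then to the language
of~\cite{dlpz}.

\begin{exa}[The switch]
The switch has the dilation
\[
 \Psi(X_1,X_2)=\kb00\otimes X_2X_1+\kb11\otimes X_1X_2 .
\]
On qubit slots it lies in $\QC$ and not in $\CC$~\cite{wdab}. It compiles on
unitaries, but by Theorem~\ref{thm:cc} no finite circuit is exact on channels
with private qutrits. The same now holds for every process in
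$\QC\setminus\CC$. For instance, adding noise to the switch makes it exactly
compilable on channels precisely when the noisy process enters $\CC$.
\end{exa}

\begin{exa}[The Lugano process]
Take three qubit slots and $P=F=(\C^2)^{\otimes3}$. With indices modulo $3$,
let $w_k(o)\defeq\neg o_{k+1}\wedge o_{k+2}$ and
\[
 \Psi(X)\ket p\defeq\sum_{o\in\{0,1\}^3}
   \Bigl(\prod_k\bra{o_k}X_k\ket{p_k\oplus w_k(o)}\Bigr)\ket o .
\]
This process sends unitaries to unitaries and violates a causal
inequality~\cite{bw,afnb}, which no process in $\QC$ does~\cite{wdab}. Suppose
that each argument holds $m$ private qubits. By Theorem~\ref{thm:qc}, simulation
with a small constant error needs $\Omega(2^{m/2})$ pure calls. By
Theorem~\ref{thm:rev}, a constant number of reversible calls gives an exact
simulation.
\end{exa}

\begin{exa}[A process without a unitary extension]
The two-party process of~\cite{ocb} does not arise from any process that sends
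unitaries to unitaries~\cite{afnb}. Theorem~\ref{thm:rev} nevertheless
reproduces it exactly with at most $216$ calls. The parties' settings and
outcomes may be stored in their private registers, which the circuit never
accesses directly. This is consistent with the violation of a causal
inequality, because each party's operation is performed and undone several
times.
\end{exa}

In the pure subsystem of~\cite{dlpz}, consider unitary expressions with holes
$u_1,\dots,u_n$, where $u_k$ has type
$U(\mathbf H_k\otimes\mathbf A_k,\mathbf H_k\otimes\mathbf A_k)$ and
$\sem{\mathbf H_k}=H_k$. Say that an expression \emph{computes} $W$ if it denotes
$W(\sem{u_1},\dots,\sem{u_n})$ for every filling of the holes, once a fixed
isometry is applied to its input and a fixed channel to its output.

\begin{cor}
\label{cor:language}
Let $W$ be a process with $n$ slots.
\begin{enumerate}
\item For all private types $\mathbf A_k$, including those built from
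$\mathbf{qnat}$, some expression with at most $6n^23^n$ occurrences of the holes
computes $W$.
\item Suppose that no hole may occur under an adjoint. Then $W$ can be computed
at all finite-dimensional private types, with a bounded number of occurrences of
the holes, if and only if $W\in\QC$.
\end{enumerate}
\end{cor}
\begin{proof}
Pattern matching defines every constant unitary between finite-dimensional
types, since its formation rule admits any unitary matrix. It also defines the
symmetry, associativity and distributivity isomorphisms at all types. Up to
these, a call is the expression $(u_k\otimes\mathrm{id})\oplus\mathrm{id}$ or
its adjoint. So (1) follows from Theorem~\ref{thm:rev} and
Remark~\ref{rem:infinite}.

Conversely, by induction on the syntax, an expression with no hole under an
adjoint denotes a circuit with one pure call for each occurrence of a hole. Both
directions of (2) now follow from Theorem~\ref{thm:qc}.
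\end{proof}

\section{Conclusion and Perspectives}
\label{sec:conclusion}

We have classified the higher-order quantum operations that compile to circuits
with a number of calls independent of the private data. Calls to channels give
classical control (\secref{sec:classical}), calls to unitaries give quantum
control (\secref{sec:quantum}), and calls to unitaries and their adjoints give
every process (\secref{sec:adjoints}). The classes $\CC$ and $\QC$ were
introduced through particular circuit architectures, and they now have
characterizations that refer only to black-box access. A compiler for a language
that goes beyond classical control must therefore ask more of a subroutine than
its channel, and a unitary implementation with its adjoint is always enough.

Several questions remain. We have not determined the exact growth in $D$ of the
two lower bounds. We also do not know whether processes that send unitaries to
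unitaries can be compiled with a number of reversible calls polynomial in $n$.
Efficiency in the number of gates is a separate matter, since the unitary $Y$ of
Proposition~\ref{prop:catalyst} may be costly. An efficient compiler would have
strong consequences, as such processes solve the unique-sink orientation
problem~\cite{shmueli}. Finally, it would be interesting to extend the
classification to operations whose arguments are themselves higher-order.

\end{document}
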